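\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\vep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lphi}{\mathcal L_\phi}
\newcommand{\Proj}{\mathbb P}

\begin{document}
\title[A short proof of the optimal rate for fast diffusion]{A short proof of the optimal rate of convergence to nondegenerate profiles for fast diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akagi and Maekawa determined the optimal exponential rate at which rescaled solutions of the fast diffusion equation approach a nondegenerate asymptotic profile, allowing sign changes and arbitrary bounded domains. We give a short proof of their theorem. The decay estimate is carried out for the entropy of the $H^{-1}$ gradient flow instead of the energy. The dissipation of this entropy is exactly the squared $H^{-1}$ norm of the gradient of the energy, so the ordinary \emph{unweighted} gradient inequality already yields the sharp exponent. No weighted spaces, time-dependent eigenvalue problems or regularity theory are needed. Quantitative stability of least-energy profiles and optimality of the rate are recovered as well.
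\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Fix a bounded domain $\Omega\subset\R^N$, about whose boundary nothing is assumed, and an exponent $2<q<2N/(N-2)_+$. Write $\beta(r):=|r|^{q-2}r$. We study possibly sign-changing solutions of the fast diffusion equation
\begin{equation}\label{fde}
\partial_t\beta(u)=\Delta u \ \text{ in }\Omega\times(0,\infty),\qquad u|_{\partial\Omega}=0,\qquad u(0)=u_0,
\end{equation}
with $u_0\in H^1_0(\Omega)\setminus\{0\}$. Such a solution becomes extinct at a finite time $t_*=t_*(u_0)>0$. In the variables $s=\log(t_*/(t_*-t))$ and $v(s)=(t_*-t)^{-1/(q-2)}u(t)$, the problem reads
\begin{equation}\label{flow}
\partial_s\beta(v)=\Delta v+\lambda_q\beta(v)\ \text{ in }\Omega\times(0,\infty),\qquad v|_{\partial\Omega}=0,\qquad v(0)=v_0,
\end{equation}
where $\lambda_q:=(q-1)/(q-2)$ and $v_0$ belongs to
$$
\mathcal X:=\{t_*(u_0)^{-1/(q-2)}u_0 \colon u_0\in H^1_0(\Omega)\setminus\{0\}\}.
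$$
An \emph{asymptotic profile} is a nonzero solution $\phi\in H^1_0(\Omega)$ of $-\Delta\phi=\lambda_q\beta(\phi)$, that is, a nonzero critical point of the energy
$$
J(w):=\frac12\int_\Omega|\nabla w|^2\,\dd x-\frac{\lambda_q}{q}\int_\Omega|w|^q\,\dd x.
$$
It is a \emph{least-energy} profile if it minimizes $J$ among all profiles. The basic qualitative result goes back to Berryman and Holland.

\begin{theorem}[\cite{BH80,Kw88,SV94,AK13}; see also {\cite[Theorem 1.1]{AM}}]\label{T:quasi}
If $v_0\in\mathcal X$, then the energy solution $v$ of \eqref{flow} converges strongly in $H^1_0(\Omega)$ to an asymptotic profile along some sequence $s_n\to\infty$.
\end{theorem}

We turn to quantitative results. A profile $\phi$ is \emph{nondegenerate} if $\Lphi:=-\Delta-\lambda_q(q-1)|\phi|^{q-2}$ has trivial kernel in $H^1_0(\Omega)$. Let $\nu_k$ be the smallest positive eigenvalue of
\begin{equation}\label{ev}
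\Lphi e=\nu|\phi|^{q-2}e,\qquad e\in H^1_0(\Omega),
\end{equation}
and put
$$
\lambda_0:=\frac{2\nu_k}{q-1}.
$$
For nonnegative solutions in smooth domains, Bonforte and Figalli~\cite{BF21} proved that $\int_\Omega|v(s)-\phi|^2\phi^{q-2}\,\dd x\le C\e^{-\lambda_0s}$. Other proofs are due to Akagi~\cite{A23} and to Choi, McCann and Seis~\cite{CMS23}. The method of~\cite{A23} was adapted to degenerate positive profiles in~\cite{KY24,AIM26}. All these arguments control the relative error $v/\phi-1$, and so they require positivity. For sign-changing solutions, \cite{A23} reached only a smaller exponent. Akagi and Maekawa~\cite{AM} closed this gap by means of weighted $L^2$ spaces and eigenvalue problems that move with the solution.

The purpose of this paper is to give a simpler proof of their three main results, which we state with the numbering of~\cite{AM}.

\begin{theorem}[Sharp rate of convergence]\label{T:main}
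Let $\phi$ be a nondegenerate asymptotic profile, and let $v$ be an energy solution of \eqref{flow}; both may change sign. If $v(s_n)\to\phi$ strongly in $H^1_0(\Omega)$ along some sequence $s_n\to\infty$, then there is $C\ge0$ such that, for every $s\ge0$,
$$
0\le J(v(s))-J(\phi)\le C\e^{-\lambda_0s},\qquad \|v(s)-\phi\|_{H^1_0(\Omega)}^2\le C\e^{-\lambda_0s}.
$$
\end{theorem}

\begin{corollary}[Stability of least-energy profiles]\label{C:stab}
For each nondegenerate least-energy profile $\phi$ there are $\delta_0,C>0$ with the following property. If $v_0\in\mathcal X$ and $\|v_0-\phi\|_{H^1_0(\Omega)}<\delta_0$, then the energy solution $v$ of \eqref{flow} satisfies, for every $s\ge0$,
\begin{align*}
0\le J(v(s))-J(\phi)&\le C\,(J(v_0)-J(\phi))\,\e^{-\lambda_0s},\\
\|v(s)-\phi\|_{H^1_0(\Omega)}^2&\le C\,(J(v_0)-J(\phi))\,\e^{-\lambda_0s}.
\end{align*}
\end{corollary}

\begin{theorem}[Optimality of the rate]\label{T:opt}
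Let $\phi$ be a nondegenerate least-energy profile, and let $\Proj$ be the orthogonal projection of $H^1_0(\Omega)$ onto the eigenspace of \eqref{ev} for $\nu_k$. Suppose that $\xi_\vep\in H^1_0(\Omega)$ satisfy
$$
\|\xi_\vep\|_{H^1_0(\Omega)}=O(\vep)\ \text{ as }\vep\to0_+,\qquad \liminf_{\vep\to0_+}\vep^{-1}\|\Proj\xi_\vep\|_{H^1_0(\Omega)}>0.
$$
Let $v_\vep$ be the energy solution of \eqref{flow} with datum $c_\vep(\phi+\xi_\vep)$, where $c_\vep:=t_*(\phi+\xi_\vep)^{-1/(q-2)}$. Then there are $c,C,C'>0$ such that, for all small $\vep>0$ and all $s\ge0$,
$$
c\vep^2\e^{-\lambda_0s}\le\int_\Omega|v_\vep(s)-\phi|^2|\phi|^{q-2}\,\dd x\le C\|v_\vep(s)-\phi\|_{H^1_0(\Omega)}^2\le C'\vep^2\e^{-\lambda_0s}.
$$
\end{theorem}

The ingredients of the proof are known. The $H^{-1}$ gradient flow structure is due to Brezis~\cite{Br71}, and its Lyapunov functional $K$, defined in \eqref{K} below, appears in~\cite{AK13}. The identity \eqref{square} relating $J$ and $K$ is taken from~\cite[\S3.8]{AM}, where it converts decay of the energy into decay of the norm. Lemma~\ref{L:GI} is the unweighted gradient inequality of~\cite[\S\S2--3]{A23} with an explicit remainder; in that paper it leads to the non-sharp exponent. Our contribution is the observation that these facts give the sharp exponent at once if one estimates $K$ instead of $J$. This replaces \S\S3.1--3.7 of~\cite{AM} by a single lemma about one fixed operator.

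Section~\ref{S:pre} collects standard properties of energy solutions, one of which is reproved in the appendix. Section~\ref{S:main} contains the proofs of Theorem~\ref{T:main} and Corollary~\ref{C:stab}, and Section~\ref{S:opt} that of Theorem~\ref{T:opt}. The proof of Theorem~\ref{T:main} starts from the definition of a solution and uses no result of the papers above. The other two statements use Theorem~\ref{T:quasi} in addition.

\medskip
\noindent{\bf Notation.} We write $(w,z):=\int_\Omega\nabla w\cdot\nabla z\,\dd x$ and $\|w\|:=(w,w)^{1/2}$ on $H^1_0(\Omega)$, and $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. The embedding $H^1_0(\Omega)\subset L^q(\Omega)$ is compact. We set $q':=q/(q-1)$ and $\rho:=\min\{1,q-2\}$. The constant $C$ may change from line to line.

\section{Preliminaries}\label{S:pre}

\begin{definition}\label{D:sol}
An \emph{energy solution} of \eqref{flow} is a function $v$ such that $v\in L^\infty(0,S;H^1_0(\Omega))$ and $\beta(v)\in W^{1,\infty}(0,S;H^{-1}(\Omega))$ for every $S>0$, the equation holds in $H^{-1}(\Omega)$ for a.e.\ $s>0$, and $\beta(v)(0)=\beta(v_0)$.
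\end{definition}

This class contains the energy solutions of~\cite{AM} and is invariant under forward time shifts. We always take the continuous representative of $\beta(v)$. As $\sigma\to s$, the compact embedding gives a subsequence along which $v(\sigma)$ converges weakly in $H^1_0(\Omega)$ and strongly in $L^q(\Omega)$. The limit is determined by $\beta(v)(s)$, because $\beta$ is injective. Thus $v(s)$ is defined for every $s\ge0$, and
\begin{equation}\label{cont}
v\ \text{ is continuous in }L^q(\Omega)\text{ and weakly continuous in }H^1_0(\Omega).
\end{equation}

For $w\in H^1_0(\Omega)$ put
$$
B(w):=(-\Delta)^{-1}\beta(w),\qquad F(w):=w-\lambda_qB(w).
$$
Then $(B(w),z)=\int_\Omega\beta(w)z\,\dd x$, and $F$ is the gradient of $J$ in $H^1_0(\Omega)$; in particular $\|F(w)\|=\|J'(w)\|_{H^{-1}(\Omega)}$. Along an energy solution, $B(v)$ is locally Lipschitz in $H^1_0(\Omega)$ and
\begin{equation}\label{ode}
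\frac{\dd}{\dd s}B(v)=-F(v)\quad\text{for a.e. }s>0.
\end{equation}
The \emph{entropy} is the continuous functional on $H^1_0(\Omega)$ given by
\begin{equation}\label{K}
K(w):=\frac1{q'}\|w\|_q^q-\frac{\lambda_q}2\|B(w)\|^2.
\end{equation}

\begin{lemma}\label{L:lyap}
Every energy solution $v$ has the following properties.
\begin{enumerate}
\item[(i)] $K(v(s))$ is locally Lipschitz, and $\frac{\dd}{\dd s}K(v)=-\|F(v)\|^2$ a.e.
\item[(ii)] $J(v(s))$ is nonincreasing on $[0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi(s):=\|v(s)\|_q^q/q'$. By Young's inequality,
$$
\psi(t)-\psi(s)\ge\big(B(v(t))-B(v(s)),\,v(s)\big)\quad\text{for all }s,t\ge0.
$$
Exchanging $s$ and $t$ shows that $\psi$ is locally Lipschitz. Dividing by $t-s$ and letting $t\to s$ from both sides gives $\psi'=-(F(v),v)$ a.e. Hence
$$
\frac{\dd}{\dd s}K(v)=-(F(v),v)+\lambda_q(F(v),B(v))=-\|F(v)\|^2.
$$
Part (ii) is the usual energy inequality (see, e.g.,~\cite{A16}); a proof is included in Appendix~\ref{A:mono}.
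\end{proof}

\section{Proofs of Theorem \ref{T:main} and Corollary \ref{C:stab}}\label{S:main}

Let $\phi$ be a nondegenerate profile. We first explain where the simplification comes from. The dissipation of $J$ is formally
$$
\frac1{q-1}\int_\Omega|J'(v)|^2|v|^{2-q}\,\dd x.
$$
Its weight is singular and depends on time, and most of the work in~\cite{AM} goes into handling it. By Lemma~\ref{L:lyap}, the dissipation of $K$ carries no weight. The two functionals differ by a multiple of this very dissipation, so a gradient inequality for $J$ is also a differential inequality for $K$.

\subsection{Energy and entropy}

Expanding the square $\|w-\lambda_qB(w)\|^2$ and using $(B(w),w)=\|w\|_q^q$, we find
\begin{equation}\label{square}
J(w)=\lambda_qK(w)+\tfrac12\|F(w)\|^2\quad\text{for }w\in H^1_0(\Omega).
\end{equation}
In particular $J=\lambda_qK$ at every profile. For an energy solution $v$, set
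$$
H(s):=J(v(s))-J(\phi),\quad Y(s):=K(v(s))-K(\phi),\quad D(s):=\|F(v(s))\|^2.
$$
Then
\begin{equation}\label{HYD}
H=\lambda_qY+\tfrac12D\ \text{ for all }s\ge0,\qquad Y'=-D\ \text{ a.e.}
\end{equation}

\subsection{The unweighted gradient inequality}

Let $T:=(-\Delta)^{-1}\Lphi$ be the Hessian of $J$ at $\phi$. Since
\begin{equation}\label{I-T}
((I-T)h,z)=\lambda_q(q-1)\int_\Omega|\phi|^{q-2}hz\,\dd x,
\end{equation}
the operator $I-T$ is compact, self-adjoint and nonnegative on $H^1_0(\Omega)$. Thus $T$ has an orthonormal basis of eigenvectors, and it is invertible by nondegeneracy. For $t<1$, the equation $Te=te$ is the same as \eqref{ev} with $\nu=\lambda_q(q-1)t/(1-t)$. This formula is an increasing bijection from $(0,1)$ onto $(0,\infty)$. Therefore $\nu_k$ corresponds to the smallest positive eigenvalue $\theta\in(0,1)$ of $T$, and
\begin{equation}\label{theta}
\lambda_0=\frac{2\lambda_q\theta}{1-\theta}.
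\end{equation}
Every eigenvalue $t$ of $T$ is either negative or at least $\theta$, so $\theta t\le t^2$. Hence
\begin{equation}\label{spec}
\theta\,(Th,h)\le\|Th\|^2\quad\text{for }h\in H^1_0(\Omega).
\end{equation}

\begin{lemma}\label{L:GI}
There are $\delta,C>0$ such that every $w\in H^1_0(\Omega)$ with $\|w-\phi\|_q\le\delta$ satisfies
\begin{align}
\|w-\phi\|&\le C\|F(w)\|,\label{GI1}\\
2\theta\,(J(w)-J(\phi))&\le\|F(w)\|^2+C\|F(w)\|^{2+\rho}.\label{GI2}
\end{align}
\end{lemma}

\begin{proof}
Let $h:=w-\phi$ with $\|h\|_q\le1$, and put
$$
R(h):=F(\phi+h)-Th=-\lambda_q(-\Delta)^{-1}\big[\beta(\phi+h)-\beta(\phi)-\beta'(\phi)h\big].
$$
The bracket is bounded pointwise by $C(|\phi|+|h|)^{q-2-\rho}|h|^{1+\rho}$. H\"older's inequality and the embedding $L^{q'}(\Omega)\subset H^{-1}(\Omega)$ give
\begin{equation}\label{R}
\|R(h)\|\le C\|h\|_q^{1+\rho}.
\end{equation}
Consequently,
\begin{equation}\label{taylor}
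J(\phi+h)-J(\phi)=\int_0^1(F(\phi+th),h)\,\dd t=\tfrac12(Th,h)+O(\|h\|^{2+\rho}).
\end{equation}
If $\|h\|_q\le\delta\le1$, then $\|h\|\le C\|Th\|\le C\|F(w)\|+C\delta^\rho\|h\|$. This proves \eqref{GI1} for small $\delta$. By \eqref{R} and \eqref{GI1}, $\|R(h)\|$ is bounded both by $C\|F(w)\|$ and by $C\|F(w)\|^{1+\rho}$. Thus
$$
\|Th\|^2=\|F(w)-R(h)\|^2\le\|F(w)\|^2+C\|F(w)\|^{2+\rho}.
$$
Together with \eqref{taylor}, \eqref{spec} and \eqref{GI1}, this gives \eqref{GI2}.
\end{proof}

\subsection{Sharp rate of convergence}

Both results follow from one local statement.

\begin{proposition}\label{P:local}
There are $\delta_0,C>0$, depending only on $\Omega$, $q$ and $\phi$, such that every energy solution with $\|v(0)-\phi\|<\delta_0$ and $Y\ge0$ on $[0,\infty)$ satisfies
$$
\|v(s)-\phi\|^2\le CH(s),\qquad H(s)\le CH(0)\,\e^{-\lambda_0s}\quad\text{for }s\ge0.
$$
\end{proposition}

\begin{proof}
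\emph{The solution stays near $\phi$.} Since $Y\ge0$, \eqref{HYD} gives $D\le2H$. By \eqref{GI1} and Lemma~\ref{L:lyap}(ii),
\begin{equation}\label{trap}
\|v(s)-\phi\|^2\le CH(s)\le CH(0)\quad\text{whenever }\|v(s)-\phi\|_q\le\delta.
\end{equation}
Choose $\delta_0$ so small that $H(0)\le1$, that $\|v(0)-\phi\|_q<\delta$, and that the bound in \eqref{trap} forces $\|v(s)-\phi\|_q\le\delta/2$. By \eqref{cont}, $\|v(s)-\phi\|_q$ never reaches $\delta$. So \eqref{trap} and \eqref{GI2} apply for all $s\ge0$.

\emph{The entropy decays at the sharp rate.} Insert $H=\lambda_qY+D/2$ into \eqref{GI2}:
$$
2\theta\lambda_qY\le(1-\theta)D+CD^{1+\rho/2}.
$$
By \eqref{theta}, this says $\lambda_0Y\le(1+CD^{\rho/2})D$. It follows that, for some constant $C_1$,
$$
\lambda_0Y\le(1+C_1Y^{\rho/2})D.
$$
Indeed, this is trivial if $D\ge\lambda_0Y$, and otherwise $D^{\rho/2}\le(\lambda_0Y)^{\rho/2}$. Since $Y'=-D$, we obtain
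$$
\frac{\dd}{\dd s}\Big(\log Y+\frac{2C_1}\rho Y^{\rho/2}\Big)\le-\lambda_0\quad\text{a.e., as long as }Y>0.
$$
If $Y$ reaches zero, it stays there. Integrating and using $\lambda_qY(0)\le H(0)\le1$, we get in either case
$$
Y(s)\le CH(0)\,\e^{-\lambda_0s}\quad\text{for }s\ge0.
$$

\emph{So does the energy.} As $H$ is nonincreasing, \eqref{HYD} yields
$$
H(s+1)\le\int_s^{s+1}\big(\lambda_qY-\tfrac12Y'\big)\,\dd\sigma\le\big(\lambda_q+\tfrac12\big)Y(s).
$$
On $[0,1]$ we simply use $H\le H(0)$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{T:main}}]
The functions $H$ and $Y$ are nonincreasing and tend to zero along $(s_n)$, so both are nonnegative. Fix $n$ with $\|v(s_n)-\phi\|<\delta_0$. Proposition~\ref{P:local}, applied to $v(s_n+\cdot)$, gives both estimates for $s\ge s_n$. On $[0,s_n]$ they hold after enlarging $C$, because $H$ and $\|v\|$ are bounded there.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{C:stab}}]
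Let $v_0\in\mathcal X$. By Theorem~\ref{T:quasi}, $v$ converges along a sequence to some profile $\tilde\phi$. Since $K(v(s))$ is nonincreasing and $\phi$ has least energy,
\begin{equation}\label{above}
J(v(s))\ge\lambda_qK(v(s))\ge\lambda_qK(\tilde\phi)=J(\tilde\phi)\ge J(\phi)=\lambda_qK(\phi).
\end{equation}
Thus $H\ge0$ and $Y\ge0$, and Proposition~\ref{P:local} applies.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{T:main} uses only that $H^1_0(\Omega)$ is a Hilbert space, densely and compactly embedded in $L^q(\Omega)$, with Riesz map $-\Delta$. It therefore applies unchanged to the restricted fractional Laplacian $(-\Delta)^\alpha$ with $0<\alpha<1$ and $2<q<2N/(N-2\alpha)_+$, in the space of $H^\alpha(\R^N)$ functions vanishing outside $\Omega$. The sharp rate for sign-changing solutions of the fractional problem is mentioned as open in~\cite[\S1.2]{KY24}.
\end{remark}

\section{Optimality of the convergence rate}\label{S:opt}

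Here we follow the idea of~\cite[\S5]{AM}, which is to project the equation for $B(v)$ onto the slowest stable eigenspace.

\begin{proof}[Proof of Theorem {\rm\ref{T:opt}}]
Write $v:=v_\vep$ and $h:=v-\phi$. All constants below are independent of small $\vep$. Note that $\Proj T=\theta\Proj$. Also $T\phi=(2-q)\phi$, so $\Proj\phi=0$.

We first show that $a:=c_\vep-1$ is $O(\vep)$. By \eqref{above}, $J(c_\vep(\phi+\xi_\vep))\ge J(\phi)$. As $q>2$, this bounds $c_\vep$, and every limit point $b\ge0$ of $c_\vep$ satisfies $J(b\phi)\ge J(\phi)$. But $J(b\phi)=(b^2/2-b^q/q)\|\phi\|^2$ is maximal only at $b=1$, so $a\to0$. Applying \eqref{taylor} to $h(0)=a\phi+c_\vep\xi_\vep$ gives
$$
0\le2H(0)=-(q-2)\|\phi\|^2a^2+o(a^2)+O(|a|\vep+\vep^2).
$$
Hence $a=O(\vep)$, $\|h(0)\|=O(\vep)$ and $H(0)=O(\vep^2)$. Corollary~\ref{C:stab} and \eqref{R} now yield, with $r(s):=R(h(s))$,
\begin{equation}\label{upper}
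\|h(s)\|\le C\vep\,\e^{-\lambda_0s/2},\qquad\|r(s)\|\le C\vep^{1+\rho}\e^{-(1+\rho)\lambda_0s/2}.
\end{equation}
The first bound and \eqref{I-T} prove the two upper estimates of the theorem.

For the lower estimate, let $p:=\lambda_q\Proj(B(v)-B(\phi))=\Proj(h-F(v))$. From $F(v)=Th+r$ and \eqref{ode} we get
$$
p=(1-\theta)\Proj h-\Proj r,\qquad p'=-\lambda_q(\theta\,\Proj h+\Proj r).
$$
By \eqref{theta}, therefore,
$$
p'+\frac{\lambda_0}2p=-\frac{\lambda_q}{1-\theta}\Proj r.
$$
Integration and \eqref{upper} give $\|\e^{\lambda_0s/2}p(s)-p(0)\|\le C\vep^{1+\rho}$, and then
$$
\|\e^{\lambda_0s/2}\Proj h(s)-\Proj h(0)\|\le C\vep^{1+\rho}\quad\text{for }s\ge0.
$$
Since $\Proj h(0)=c_\vep\Proj\xi_\vep$, the hypothesis on $\xi_\vep$ implies $\|\Proj h(s)\|\ge c\vep\,\e^{-\lambda_0s/2}$ for some $c>0$ and all small $\vep$. Finally, by \eqref{I-T} and $I-T\ge0$,
$$
\lambda_q(q-1)\int_\Omega|\phi|^{q-2}h^2\,\dd x=((I-T)h,h)\ge(1-\theta)\|\Proj h\|^2.
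$$
This completes the proof.
\end{proof}

\appendix
\section{Proof of Lemma \ref{L:lyap}(ii)}\label{A:mono}

We include the classical contraction argument (cf.~\cite{Br71}) to make clear that it needs nothing beyond Definition~\ref{D:sol}. Since $\beta$ is increasing,
\begin{equation}\label{mono}
(B(w)-B(z),F(w)-F(z))\ge-\lambda_q\|B(w)-B(z)\|^2
\end{equation}
for $w,z\in H^1_0(\Omega)$. Put $W:=B(v)$, fix $s\ge0$, and let $y(\tau):=\|W(s+\tau)-W(s)\|$. By \eqref{ode} and \eqref{mono}, $yy'\le\lambda_qy^2+D(s)^{1/2}y$ a.e., so that
$$
y(\tau)\le\lambda_q^{-1}(\e^{\lambda_q\tau}-1)D(s)^{1/2}.
$$
Applying \eqref{mono} to $v(t+\tau)$ and $v(t)$ gives likewise
$$
\|W(t+\tau)-W(t)\|\le\e^{\lambda_q(t-s)}y(\tau)\quad\text{for }t\ge s.
$$
Divide by $\tau$ and let $\tau\to0_+$. We obtain $D(t)\le\e^{2\lambda_q(t-s)}D(s)$ for a.e.\ $t>s$, and then for every $t\ge s$, because $D$ is lower semicontinuous by \eqref{cont}. As $s$ is arbitrary,
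$$
D(t)-D(s)\le2\lambda_q\int_s^t\e^{-2\lambda_q(t-\sigma)}D(t)\,\dd\sigma\le2\lambda_q\int_s^tD(\sigma)\,\dd\sigma.
$$
By \eqref{square} and Lemma~\ref{L:lyap}(i), this is the inequality $J(v(t))\le J(v(s))$. \qed

\end{document}
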